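\documentclass[10pt,oneside,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\K}{\mathbb K}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}

\title{Rigidity of Complex Submanifolds of Projective Space\\ with a Given Volume Element}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Calabi, a germ of a complex submanifold of projective space is determined by its induced metric. We show that the induced volume element suffices, provided the germ satisfies a Levi-nondegeneracy condition. The condition holds for a generic projective image of every germ, algebraic or not, and for every smooth projective hypersurface of degree at least three and dimension at least two. The competing immersion may have any codimension. The same proof treats mappings of constant energy density. We also extend the theorem of Fang--Huang--Xiao on volume-preserving tuples of mappings to smooth hypersurfaces of degree and dimension at least three. For algebraic mappings on these hypersurfaces and on $\PP^n$ we obtain it in arbitrary codimension.
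\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Results}\label{sec:intro}

Calabi \cite{Ca} discovered that the metric of an arbitrarily small piece of a complex submanifold of projective space fixes its position. We write $\omega=\frac{i}{2\pi}\partial\bar\partial\log|x|^2$ for the Fubini--Study form of any finite-dimensional projective space and set $\omega_F\coloneqq F^*\omega$. Throughout, $U$ is a connected complex manifold of dimension $n\geq1$.

\begin{theorem}[\cite{Ca}]\label{thm:calabi}
Let $F:U\to\PP^N$ and $G:U\to\PP^M$ be holomorphic with $\omega_F=\omega_G$. Then $F=\mathcal U\circ G$, where $\mathcal U$ is a linear isometry between the linear spans of the two images.
\end{theorem}

We call such mappings \emph{congruent}. The Veronese mapping $v_k(x)=x^{\otimes k}$ satisfies $v_k^*\omega=k\omega$. Hence, for a positive integer $k$, the equation $\omega_F=k\omega_G$ says that $F$ is congruent to $v_k\circ G$.

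It is natural to ask what remains of this rigidity if only the volume element is preserved. Questions of this kind arose in the work of Clozel--Ullmo \cite{CU} on modular correspondences, which leads to the equation
\begin{equation}\label{eq:tuple}
\sum_{j=1}^m\lambda_jF_j^*\mu_j=\mu,\qquad \lambda_j>0,
\end{equation}
for local holomorphic mappings $F_j$ and invariant forms $\mu,\mu_j$; see also the survey \cite{Mo}. Mok--Ng \cite{MN} proved rigidity for local self-mappings of an irreducible bounded symmetric domain of dimension at least two. Yuan \cite{Yu} treated mappings from a ball into balls of arbitrary dimensions. On the compact side, Huang--Yuan \cite{HY} studied the corresponding equation for metrics, and Fang--Huang--Xiao obtained the following result for volume forms.

\begin{theorem}[\cite{FHX}]\label{thm:FHX}
Let $X$ be an irreducible Hermitian symmetric space of compact type with invariant volume form $\mu$, and let $U\subset X$ be open and connected. If holomorphic mappings $F_j:U\to X$ of generic full rank satisfy \eqref{eq:tuple} with $\mu_j=\mu$, then each $F_j$ extends to an isometry of $X$.
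\end{theorem}

For general K\"ahler manifolds, Chan--Yuan settled the question for a single mapping in every degree except the top one. A Hermitian version is given in \cite{Ch}.

\begin{theorem}[\cite{CY}]\label{thm:CY}
Let $F:(U,\alpha)\to(U',\alpha')$ be a holomorphic mapping of K\"ahler manifolds with $F^*\alpha'^p=\lambda\alpha^p$, where $\lambda>0$ and $1\leq p<n$. Then $F^*\alpha'=\lambda^{1/p}\alpha$.
\end{theorem}

For $p<n$ the hypothesis determines $F^*\alpha'$ pointwise. For $p=n\geq2$ it is a single Monge--Amp\`ere equation on an open set, without boundary conditions. The conclusion then fails for $\C^n$, as any non-linear mapping with Jacobian $1$ shows. It can also fail for submanifolds of projective space.

\begin{example}\label{ex:product}
The Segre--Veronese embeddings of $\PP^1\times\PP^1$ of bidegrees $(1,4)$ and $(2,2)$ induce the same volume form. The induced metrics are not locally isometric.
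\end{example}

We show that in projective space this behaviour is exceptional. For an immersion $G:U\to\PP^M$ consider the pairs $(x,T)$, where $x=G(z)$ and $T\subset\C^{M+1}$ is the $(n+1)$-dimensional affine tangent space at $z$. Let $Y_G$ be the Zariski closure of the set of these pairs. It is an irreducible projective variety, whose dimension exceeds $n$ if the image of $G$ is transcendental. We write $\langle T,T'\rangle$ for the Hermitian product of Pl\"ucker vectors.

\begin{definition}\label{def:nondeg}
The immersion $G$ is \emph{Levi-nondegenerate} if there is a point $y'=(x',T')\in Y_G$ for which
\[
\Sigma_{y'}\coloneqq\bigl\{(x,T)\in Y_G:\ \langle x,x'\rangle=0,\ \langle T,T'\rangle=0\bigr\}
\]
is empty or has codimension at least two in $Y_G$.
\end{definition}

The condition is unaffected by shrinking or reparametrizing $U$. Its name is explained in Remark \ref{rem:levi}. Our main result is the following.

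\begin{theorem}\label{thm:main}
Let $G:U\to\PP^M$ be a Levi-nondegenerate holomorphic immersion and $F:U\to\PP^N$ a holomorphic mapping, where $M$ and $N$ are arbitrary. Assume that
\begin{equation}\label{eq:main}
\sum_{p=1}^nc_p\,\omega_F^p\wedge\omega_G^{n-p}=\omega_G^n
\end{equation}
with constants $c_p\geq0$. Then $\omega_F=k\omega_G$ for a positive integer $k$, and $F$ is congruent to $v_k\circ G$. In particular:
\begin{itemize}
\item[(i)] If $\omega_F^n=\omega_G^n$, then $F$ and $G$ are congruent.
\item[(ii)] If $\omega_F^n=\lambda\omega_G^n$ with $\lambda>0$, then $\lambda=k^n$ and $\omega_F=k\omega_G$.
\item[(iii)] If $F$ is non-constant and has constant energy density with respect to $\omega_G$, then $\omega_F=k\omega_G$.
\end{itemize}
\end{theorem}

No symmetry, completeness or algebraicity is required of either mapping. We know of no earlier result of this kind in dimension $n\geq 2$ for non-homogeneous sources. The next theorem shows that the hypothesis is usually satisfied.

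\begin{theorem}\label{thm:examples}
The following immersions are Levi-nondegenerate:
\begin{itemize}
\item[(i)] $g\circ G$, where $G:U\to\PP^M$ is any holomorphic immersion and $g$ lies outside a proper real-algebraic subset of $GL(M+1,\C)$ depending on $G$;
\item[(ii)] the inclusion of any smooth hypersurface $X\subset\PP^{n+1}$ of degree $d\neq2$, where $n\geq2$.
\end{itemize}
\end{theorem}

The method also applies to equation \eqref{eq:tuple}. A mapping defined on an open subset of a projective variety $X$ is \emph{algebraic} if its affine components are algebraic over the function field $\C(X)$. This is automatic for branches of algebraic correspondences, the case considered in \cite{CU}.

\begin{theorem}\label{thm:tuple}
Let $X=\PP^n$ with $n\geq2$, or let $X\subset\PP^{n+1}$ be a smooth hypersurface of degree $d\geq3$ with $n\geq3$. Let $U\subset X$ be open and connected, and let $F_j:U\to\PP^{N_j}$ be holomorphic immersions with
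\begin{equation}\label{eq:tupleFS}
\sum_{j=1}^m\lambda_j\,\omega_{F_j}^n=\omega^n|_U,\qquad\lambda_j>0.
\end{equation}
Assume one of the following:
\begin{itemize}
\item[(a)] every $F_j$ is algebraic or Levi-nondegenerate;
\item[(b)] all $F_j$, with at most one exception, are Levi-nondegenerate.
\end{itemize}
Then every $F_j$ extends to $X$ and is congruent to $v_{k_j}|_X$, where the $k_j$ are positive integers with $\sum_j\lambda_jk_j^n=1$.
\end{theorem}

An immersion $U\to X$ is Levi-nondegenerate by Theorem \ref{thm:examples}. Thus Theorem \ref{thm:FHX} holds for all the hypersurfaces in Theorem \ref{thm:tuple}, with no assumption of algebraicity. Two questions are not decided here. We do not classify the Levi-degenerate germs for which rigidity fails, and we do not know whether (a) and (b) can be omitted.

The proof of Theorem \ref{thm:main} has three steps. First we transfer \eqref{eq:main} to a smooth model $Y$ of the Zariski closure of the $1$-jets of $F$ and $G$, and complexify it to an identity of rational functions on $Y\times\bar Y$. Next we compare the poles of highest order and obtain a factorization $|F|^2=|G|^{2k}A$. The factor $A$ is positive, but it need not be a sum of squares, and its divisor may be invisible at the highest order. Finally, the compactness of $Y$ yields an open set of jets at which $\log A$ is plurisubharmonic. These jets may be far from those of $F$ and $G$, but they satisfy the same equation, and this forces $\partial\bar\partial\log A=0$ on $U$.

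Complexification and Segre varieties are standard tools for mapping problems since Webster \cite{We}. For polarized K\"ahler potentials and the function fields they generate we refer to Umehara \cite{Um}, Huang--Yuan \cite{HY} and \cite{FHX}. Related arguments with divisors are used for isometries in \cite{YZ}.

Section \ref{sec:prelim} contains the algebraic setup. The poles are studied in Section \ref{sec:poles}, and Theorem \ref{thm:examples} is proved in Section \ref{sec:examples}. In Section \ref{sec:proofs} we prove Theorems \ref{thm:main} and \ref{thm:tuple}.

\section{Preliminaries}\label{sec:prelim}

\subsection{The Volume Element}

All identities between the forms $\omega_F$ are real-analytic, so we may replace $U$ by any non-empty open subset. We take it to be a ball with coordinates $z_1,\dots,z_n$. After a unitary change of the target and a further shrinking, each mapping has a holomorphic lift $F=(1,f_1,\dots,f_N)$, denoted by the same letter. We set
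\[
\rho_F(z,w)\coloneqq\langle F(z),F(w)\rangle,\qquad
WF\coloneqq F\wedge\partial_{z_1}F\wedge\dots\wedge\partial_{z_n}F.
\]
The product $\langle WF(z),WF(w)\rangle$ is a Gram determinant. Taking the Schur complement of its entry $\rho_F$ gives
\begin{equation}\label{eq:gram}
\det\bigl(\partial_{z_a}\partial_{\bar w_b}\log\rho_F\bigr)_{a,b}
=\frac{\langle WF(z),WF(w)\rangle}{\rho_F(z,w)^{n+1}}.
\end{equation}

\begin{remark}\label{rem:levi}
The numerator in \eqref{eq:gram} is the bordered complex Hessian of $\rho_F$, that is, the Levi determinant of the equation $\rho_F=0$. This equation has no solutions with $z=w$. Definition \ref{def:nondeg} asks for Levi-nondegeneracy at the general points of its complex solution set, taken in the Zariski closure.
\end{remark}

\subsection{The Jet Variety}\label{subsec:jets}

Fix finitely many holomorphic mappings from $U$ into projective spaces. Let $\K_0$ be the field of meromorphic functions generated over $\C$ by their affine components. Let $\K\supset\K_0$ be generated by these components and their first derivatives.

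Each $\partial_{z_a}$ is a derivation from $\K_0$ to $\K$. Since the characteristic is zero, it extends to a $\C$-linear derivation $D_a$ of $\K$. We fix such extensions. They need not commute, nor agree with $\partial_{z_a}$ outside $\K_0$.

By resolution of singularities there is a smooth irreducible projective variety $Y$ with function field $\K$ on which each given mapping $F$ defines a morphism, as does $[WF]$ whenever $F$ is an immersion. We keep the same names for these morphisms and set $L_F\coloneqq F^*\mathcal O(1)$. The $D_a$ are rational vector fields on $Y$.

After shrinking $U$, the inclusion of $\K$ into the meromorphic functions on $U$ is induced by a holomorphic mapping $\iota:U\to Y$. The image under $\iota$ of every non-empty open set is Zariski dense. In particular, for each given immersion $G$ the morphism $(G,[WG])$ maps $Y$ onto $Y_G$.

Let $\bar Y$ be the conjugate variety. On $Y\times\bar Y$ we let $D_a$ act on the first factor and its conjugate $\bar D_b$ on the second.

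\begin{remark}\label{rem:polarization}
Suppose a rational function $R$ on $Y\times\bar Y$ is regular and vanishes at $(\iota(z),\iota(z))$ for all $z$ in an open set. Then $R(\iota(z),\iota(w))$ is holomorphic in $(z,\bar w)$ and vanishes for $z=w$, hence for all nearby $(z,w)$. By Zariski density, $R\equiv0$. In the same way $R\equiv0$ if $R(y,y)=0$ on a non-empty open subset of $Y$.
\end{remark}

\subsection{Positive Kernels}

\begin{definition}
Let $L$ be a line bundle on $Y$. A \emph{positive kernel} on $L$ is a regular section $A$ of $L\boxtimes\bar L$ with $A(y,y)>0$ for all $y\in Y$. We associate with it the matrix of rational functions
\[
M_A\coloneqq\bigl(D_a\bar D_b\log A\bigr)_{1\leq a,b\leq n},
\]
where $A$ is expressed in a frame $e\boxtimes\bar e$ with $e$ a non-zero rational section of $L$.
\end{definition}

Positivity is required on the diagonal only. The matrix $M_A$ does not depend on $e$, and $M_{AB}=M_A+M_B$.

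Each $\rho_F$ is a positive kernel on $L_F$, and we abbreviate $M_F\coloneqq M_{\rho_F}$. Since $D_a=\partial_{z_a}$ on $\K_0$, the matrix $M_F(\iota(z),\iota(z))$ is the coefficient matrix of $\omega_F$, up to the factor $i/2\pi$. For the same reason \eqref{eq:gram} gives $\det M_F$ on $Y\times\bar Y$. The matrix $M_F(y,y)$ is positive semidefinite wherever the $D_a$ are regular. If $F$ is an immersion, then by \eqref{eq:gram} it is positive definite for $y$ in a non-empty Zariski open subset of $Y$.

\begin{lemma}\label{lem:kernel}
Let $A$ be a positive kernel on $L$. Then:
\begin{itemize}
\item[(i)] Every component of the zero divisor of $A$ projects onto both factors of $Y\times\bar Y$.
\item[(ii)] The bundle $L$ is globally generated.
\item[(iii)] The form $i\partial\bar\partial\log A(y,y)$ is semipositive on a non-empty subset of $Y$ which is open in the classical topology.
\end{itemize}
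\end{lemma}

\begin{proof}
A prime divisor which does not project onto both factors has the form $E\times\bar Y$ or $Y\times\bar E$. It therefore meets the diagonal, which proves (i).

Let $\varphi=(s_0,\dots,s_r)$ be a basis of $H^0(Y,L)$. By the K\"unneth formula, $A(y,y)=h(\varphi(y))$ for a possibly indefinite Hermitian form $h$ on $\C^{r+1}$. Hence the $s_\nu$ have no common zero, which is (ii).

Let $V\subset\PP^r$ be the image of the morphism $\varphi$, so that $h>0$ on $V$. If $V$ is a point, the form in (iii) vanishes. Otherwise choose a homogeneous polynomial $g$ of degree $e\geq1$ which vanishes on the singular locus of $V$ but not on all of $V$. The function
\[
\psi\coloneqq\frac1{2e}\log|g|^2+\frac12\log|x|^2-\log h
\]
is well defined and upper semicontinuous on the compact set $V$. It attains its maximum at a point where $g\neq0$, hence at a smooth point. There $i\partial\bar\partial\psi\leq0$ on the tangent space of $V$, so
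\[
i\partial\bar\partial\log h\ \geq\ \tfrac12\, i\partial\bar\partial\log|x|^2\ >\ 0 .
\]
Thus $i\partial\bar\partial\log h$ is positive on a non-empty open subset of the smooth locus of $V$. The preimage of this subset under $\varphi$ satisfies (iii).
\end{proof}

We call a prime divisor \emph{horizontal} if it projects onto both factors. At a general point of such a divisor all $D_a$ and $\bar D_b$ are regular, and any given non-zero rational function on one of the factors is a unit.

\section{Poles of the Complexified Volume Element}\label{sec:poles}

Let $Z\subset Y\times\bar Y$ be a horizontal prime divisor with reduced local equation $s$ near a general point. Consider the column vectors $u\coloneqq(D_as)_a$ and $v\coloneqq(\bar D_bs)_b$ and the matrix $S\coloneqq(D_a\bar D_bs)_{a,b}$. We define
\[
\kappa_Z\coloneqq\det\begin{pmatrix}0&v^t\\ u&S\end{pmatrix}\bigg|_Z .
\]

\begin{lemma}\label{lem:pole}
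Let $A_1,\dots,A_l$ be positive kernels and $t_1,\dots,t_l\in\C$. Then $s^{n+1}\det\bigl(\sum_\nu t_\nu M_{A_\nu}\bigr)$ is regular at a general point of $Z$, and its restriction to $Z$ equals
\[
\Bigl(\sum_\nu t_\nu\ord_ZA_\nu\Bigr)^n\kappa_Z .
\]
\end{lemma}

\begin{proof}
Set $\alpha\coloneqq\sum_\nu t_\nu\ord_ZA_\nu$. Near a general point of $Z$ each $A_\nu$ is a power of $s$ times a unit. Hence
\[
\sum_\nu t_\nu M_{A_\nu}=\alpha\Bigl(\frac Ss-\frac{uv^t}{s^2}\Bigr)+R
\]
with a regular matrix $R$. By the Schur complement formula,
\[
s^{n+1}\det\Bigl(\sum_\nu t_\nu M_{A_\nu}\Bigr)=\det\begin{pmatrix}s&v^t\\ \alpha u&\alpha S+sR\end{pmatrix}.
\]
The right-hand side is regular and equals $\alpha^n\kappa_Z$ on $s=0$.
\end{proof}

\begin{proposition}\label{prop:simple}
Let $G$ be one of the given mappings and assume that it is a Levi-nondegenerate immersion. Then the zero divisor of $\rho_G$ is non-empty, and each of its components $Z$ satisfies $\ord_Z\rho_G=1$ and $\kappa_Z\not\equiv0$.
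\end{proposition}

\begin{proof}
The variety $G(Y)$ has positive dimension and so meets every hyperplane. Hence $\rho_G$ has zeros. Let $Z$ be a component of its divisor. It is horizontal by Lemma \ref{lem:kernel}.

Write $q\coloneqq(G,[WG]):Y\to Y_G$. Let $Y^\circ$ be a non-empty Zariski open subset of $Y$ on which $q$ is a submersion to the smooth locus of $Y_G$. By semicontinuity of fibre dimension, the condition in Definition \ref{def:nondeg} holds at a general point of $Y_G$. So for general $y'\in Y$ the set $Y^\circ\cap q^{-1}(\Sigma_{q(y')})$ contains no hypersurface. On the other hand, $\{y\in Y^\circ:(y,y')\in Z\}$ is a non-empty hypersurface for general $y'$, because $Z$ is horizontal. Consequently $\langle WG(y),WG(y')\rangle$ does not vanish identically on $Z$.

By \eqref{eq:gram}, $\det M_G$ has a pole of order exactly $(n+1)\ord_Z\rho_G$ along $Z$. By Lemma \ref{lem:pole} this order is at most $n+1$, and equality requires $\kappa_Z\not\equiv0$.
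\end{proof}

\section{Levi-Nondegenerate Immersions}\label{sec:examples}

\subsection{Generic Projective Images}

\begin{proof}[Proof of Theorem \ref{thm:examples} (i)]
Let $\mathcal F$ be the flag manifold of all pairs $(x,T)$ with $x\subset T\subset\C^{M+1}$, $\dim x=1$ and $\dim T=n+1$. For a hyperplane $\Pi\subset\C^{M+1}$ and a subspace $\Lambda\subset\Pi$ of codimension $n+1$ in $\C^{M+1}$, set
\[
S(\Pi,\Lambda)\coloneqq\{(x,T)\in\mathcal F:\ x\subset\Pi,\ T\cap\Lambda\neq0\}.
\]
This is a closed subset of the irreducible divisor $\{x\subset\Pi\}$. It is a proper subset: take $x\subset\Pi$ not contained in $\Lambda$, and a complement $T\supset x$ of $\Lambda$. Thus $S(\Pi,\Lambda)$ is empty or has codimension at least two in $\mathcal F$.

By Kleiman's theorem \cite{Kl}, a general translate of a subvariety of a homogeneous variety meets a given subvariety in the expected dimension or not at all. So $S(\Pi,\Lambda)\cap Y_G$ is empty or has codimension at least two in $Y_G$ for all $(\Pi,\Lambda)$ in a non-empty Zariski open set $\mathcal V$.

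Fix $(x',T')\in Y_G$. For $g\in GL(M+1,\C)$ let $\Pi_g$ and $\Lambda_g$ be the orthogonal complements of $x'$ and $T'$ with respect to $\langle g\,\cdot,g\,\cdot\rangle$. We have $Y_{g\circ G}=gY_G$, and the set in Definition \ref{def:nondeg} belonging to $(gx',gT')$ is $g\bigl(S(\Pi_g,\Lambda_g)\cap Y_G\bigr)$. Hence $g\circ G$ is Levi-nondegenerate whenever $(\Pi_g,\Lambda_g)\in\mathcal V$.

The remaining $g$ form a real-algebraic set. To see that it is proper, choose $(\Pi,\Lambda)\in\mathcal V$ with $x'\not\subset\Pi$ and $T'\cap\Lambda=0$. Then $\C^{M+1}=x'\oplus(T'\cap\Pi)\oplus\Lambda$. Any $g$ which makes these summands orthogonal satisfies $(\Pi_g,\Lambda_g)=(\Pi,\Lambda)$.
\end{proof}

\subsection{Smooth Hypersurfaces}

Let $X=\{P=0\}\subset\PP^{n+1}$ be smooth of degree $d$. For $x'\in X$ we set $H_{x'}\coloneqq X\cap x'^\perp$. If $d\geq2$, the homogeneous mapping $\nabla P:\C^{n+2}\to\C^{n+2}$ vanishes only at the origin and is therefore finite. Hence the Gauss mapping of $X$ is finite, and every hyperplane section of $X$ has only finitely many singular points. For $n\geq3$ it follows that every $H_{x'}$ is a reduced irreducible hypersurface of degree $d$ in $x'^\perp$.

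\begin{proof}[Proof of Theorem \ref{thm:examples} (ii)]
For $d=1$ the tangent space is constant and $\Sigma_{y'}$ is empty. Let $d\geq3$.

For general $x'$ the section $H_{x'}$ is reduced and irreducible also when $n=2$. This is clear if it is smooth. If it is singular for general $x'$, then the planes $x'^\perp$ fill the dual surface. By biduality, a general tangent plane section has one ordinary node as its only singularity. A reducible plane curve of degree at least three does not have this property.

Here $Y_G\cong X$, and $\langle T,T'\rangle$ vanishes precisely when the directional derivative $\partial_\nu P(x)$ does, where $\nu\coloneqq\overline{\nabla P(x')}$. Suppose that $X$ is not Levi-nondegenerate. Then for general $x'$ the polynomial $\partial_\nu P$ vanishes on $H_{x'}$. Its degree is $d-1$, so it vanishes on all of $x'^\perp$:
\[
\partial_\nu P(x)=\langle x,x'\rangle R(x),\qquad \deg R=d-2\geq1 .
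\]
Its gradient $\Hess P(x)\nu$ thus vanishes on $\{\langle x,x'\rangle=R(x)=0\}$, a subset of $\PP^{n+1}$ of dimension at least $n-1$. As $x'$ varies, $\nu$ runs through a variety of dimension $n$. Consequently
\[
I\coloneqq\{(x,\nu)\in\PP^{n+1}\times\PP^{n+1}:\ \Hess P(x)\nu=0\}
\]
has dimension at least $2n-1$.

On the other hand, the finite mapping $\nabla P$ is generically immersive on every subvariety. So the set where $\Hess P$ has corank $c\geq1$ has codimension at least $c$. The part of $I$ over this set has dimension at most $(n+1-c)+(c-1)=n$. Hence $2n-1\leq n$, contrary to $n\geq2$.
\end{proof}

For tuples of mappings we also need to know that the sections $H_{x'}$ do not split on the jet variety. We use Grothendieck's connectedness theorem \cite[Exp.~XIII, \S2]{SGA2} in the following form. If $X'$ is an irreducible projective variety of dimension $n\geq2$ and $f:X'\to\PP^r$ is finite, then the preimage of a hyperplane remains connected after any closed algebraic subset of dimension less than $n-2$ is removed.

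\begin{lemma}\label{lem:irreducible}
Let $X$ be as in Theorem \ref{thm:tuple}, and let $\pi:Y\to X$ be a surjective morphism from a smooth irreducible projective variety. Then $\pi^{-1}(H_{x'})$ is irreducible for general $x'\in X$.
\end{lemma}

\begin{proof}
If $X=\PP^n$, then $H_{x'}$ is a general hyperplane and Bertini's theorem applies. Let $d,n\geq3$. Consider the Stein factorization $Y\to X'\xrightarrow{f}X$, with $X'$ normal and $f$ finite. Choose a reduced divisor $B\subset X$ over whose complement $f$ is \'etale and $Y\to X'$ is smooth. The fibres of $Y\to X'$ are then irreducible over this complement.

The sections $H_{x'}$ have no common point, since $x\notin H_x$. So for general $x'$ no component of $\pi^{-1}(H_{x'})$ or of $f^{-1}(H_{x'})$ lies over $B$. It therefore suffices to show that $f^{-1}(H_{x'})$ is irreducible.

There is a closed algebraic set $C\subset B$ of dimension at most $n-2$ outside which $B$ is smooth. Over $B\setminus C$ the mapping $f$ has the local form $(t_1,t_2,\dots,t_n)\mapsto(t_1^e,t_2,\dots,t_n)$, with $B$ given by the vanishing of the first coordinate. For general $x'$ we have $\dim(H_{x'}\cap C)\leq n-3$.

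Fix $b\in B\setminus C$. The hyperplane $x'^\perp$ is tangent to $B$ at $b$ if and only if $x'$ is orthogonal to the affine tangent space of $B$ at $b$. Since $H_b$ is irreducible and spans $b^\perp$, such $x'$ form a proper closed subset of $H_b$, of dimension at most $n-2$. All these pairs $(b,x')$ thus form a subset of $B\times\bar X$ of dimension at most $2n-3$. For general $x'$, the points of tangency have dimension at most $n-3$.

It follows that $f^{-1}(H_{x'})$ is smooth outside a closed set of dimension at most $n-3$; here we also remove the preimages of the finitely many singular points of $H_{x'}$. By the connectedness theorem the remaining smooth set is connected. Hence $f^{-1}(H_{x'})$ is irreducible.
\end{proof}

\section{Proof of the Rigidity Theorems}\label{sec:proofs}

\subsection{A Single Mapping}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $Y$ be the jet variety of $F$ and $G$. Define rational functions $m_0,\dots,m_n$ on $Y\times\bar Y$ by
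\[
\det(tM_F+M_G)=\sum_{p=0}^n\binom np\,m_p\,t^p .
\]
Up to a constant independent of $p$, the value $m_p(\iota(z),\iota(z))$ is the coefficient of $\omega_F^p\wedge\omega_G^{n-p}$. By Remark \ref{rem:polarization}, equation \eqref{eq:main} gives
\begin{equation}\label{eq:complexified}
\sum_{p=1}^nc_pm_p=m_0\qquad\text{on }Y\times\bar Y .
\end{equation}
Not all $c_p$ vanish, because $G$ is an immersion. Hence $Q(t)\coloneqq\sum_{p\geq1}c_pt^p$ is strictly increasing on $[0,\infty)$, and $Q(0)=0$. Let $k>0$ be the unique solution of $Q(k)=1$ in this interval.

Let $Z$ be a component of the divisor of $\rho_G$ and set $\alpha\coloneqq\ord_Z\rho_F$. By Proposition \ref{prop:simple} we have $\ord_Z\rho_G=1$ and $\kappa_Z\not\equiv0$. By Lemma \ref{lem:pole}, $s^{n+1}\det(tM_F+M_G)$ restricts to $(t\alpha+1)^n\kappa_Z$ on $Z$. So $s^{n+1}m_p$ restricts to $\alpha^p\kappa_Z$, and \eqref{eq:complexified} yields $Q(\alpha)=1$. Thus $\alpha=k$ for every $Z$. There is at least one such $Z$, so $k$ is a positive integer. Since $Y\times\bar Y$ is smooth,
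\[
A\coloneqq\rho_F/\rho_G^k
\]
is regular. It is a positive kernel on $L_F\otimes L_G^{-k}$, and $M_F=kM_G+M_A$.

By Lemma \ref{lem:kernel} (iii) there is a non-empty open set $\Omega\subset Y$ on which $i\partial\bar\partial\log A(y,y)\geq0$. After removing a proper algebraic subset, we may assume that on $\Omega$ the $D_a$ are regular and $M_G(y,y)$ is positive definite. For $y\in\Omega$ the matrix $M_A(y,y)$ is the Levi form of $\log A$ evaluated on the vectors $D_a$, so it is positive semidefinite. Hence the eigenvalues $t_1,\dots,t_n$ of $M_F(y,y)$ with respect to $M_G(y,y)$ satisfy $t_i\geq k$. At $(y,y)$, equation \eqref{eq:complexified} reads
\[
\sum_{p=1}^nc_p\binom np^{-1}\sigma_p(t_1,\dots,t_n)=1=Q(k),
\]
where $\sigma_p$ is the $p$-th elementary symmetric polynomial. For positive arguments the left-hand side is strictly increasing in each $t_i$, and it equals $Q(k)$ at $(k,\dots,k)$. Therefore $t_1=\dots=t_n=k$, that is, $M_A(y,y)=0$ on $\Omega$.

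By Remark \ref{rem:polarization}, $M_A$ vanishes on $Y\times\bar Y$. Pulling back by $\iota$ gives $\omega_F=k\omega_G$, and Theorem \ref{thm:calabi} shows that $F$ is congruent to $v_k\circ G$. Statements (i) and (ii) are the cases in which only $c_n$ is non-zero. Statement (iii) is the case in which only $c_1$ is non-zero.
\end{proof}

\subsection{Tuples of Mappings}

\begin{proof}[Proof of Theorem \ref{thm:tuple}]
Let $G$ be the inclusion of $U$, which is Levi-nondegenerate by Theorem \ref{thm:examples}. We take local coordinates $z_a$ from $\C(X)$. Let $Y$ be the jet variety of $G,F_1,\dots,F_m$, and let $\pi:Y\to X$ be the morphism defined by $G$. By Remark \ref{rem:polarization}, equation \eqref{eq:tupleFS} gives $\sum_j\lambda_j\det M_{F_j}=\det M_G$. Lemma \ref{lem:pole} then shows that
\begin{equation}\label{eq:orders}
\sum_{j=1}^m\lambda_j\bigl(\ord_Z\rho_{F_j}\bigr)^n=\bigl(\ord_Z\rho_G\bigr)^n
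\end{equation}
for every horizontal prime divisor $Z$ with $\kappa_Z\not\equiv0$.

All components of the divisor of $\rho_G$ are horizontal, and its general fibre over $\bar Y$ is irreducible by Lemma \ref{lem:irreducible}. Together with Proposition \ref{prop:simple}, this shows that the divisor is a single reduced prime divisor $Z_0$ with $\kappa_{Z_0}\not\equiv0$. Setting $k_j\coloneqq\ord_{Z_0}\rho_{F_j}\geq0$, we obtain from \eqref{eq:orders}
\begin{equation}\label{eq:weights}
\sum_{j=1}^m\lambda_jk_j^n=1 .
\end{equation}
As before, $A_j\coloneqq\rho_{F_j}/\rho_G^{k_j}$ is a positive kernel on $E_j\coloneqq L_{F_j}\otimes L_G^{-k_j}$. It suffices to show that $\omega_{F_j}$ is a positive integer multiple of $\omega_G$ for every $j$. The remaining assertions then follow from \eqref{eq:tupleFS} and Theorem \ref{thm:calabi}.

Suppose first that $F_j$ is Levi-nondegenerate. By Proposition \ref{prop:simple}, the divisor of $\rho_{F_j}$ is non-empty and reduced, and \eqref{eq:orders} applies to each of its components $Z$. The left-hand side of \eqref{eq:orders} is then positive, so $Z=Z_0$. Hence $k_j=1$ and $A_j$ has no zeros. Then $E_j$ is trivial and $A_j$ is constant, so $\omega_{F_j}=\omega_G$.

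We move all Levi-nondegenerate terms to the right-hand side of \eqref{eq:tupleFS}. If any terms remain, the right-hand side is a positive multiple of $\omega_G^n$, and we divide by the factor. In case (b) at most one term remains, and Theorem \ref{thm:main} finishes the proof. In case (a) we repeat the construction above with the remaining mappings, and so we may assume that all $F_j$ are algebraic.

Now $\K$ is a finite extension of $\C(X)$. Thus $\dim Y=n$, and $\iota$ is a local section of $\pi$. By real-analyticity, the identity $\sum_j\lambda_jF_j^*\omega^n=\pi^*\omega^n$ holds on all of $Y$. Write $\eta\coloneqq c_1(L_G)$ and $\varepsilon_j\coloneqq c_1(E_j)$. Integration over $Y$ and \eqref{eq:weights} give
\[
\sum_j\lambda_j(k_j\eta+\varepsilon_j)^n=\eta^n=\sum_j\lambda_jk_j^n\eta^n .
\]
The bundles $L_G$ and $E_j$ are globally generated by Lemma \ref{lem:kernel} (ii), so all intersection numbers $\eta^{n-p}\varepsilon_j^p$ are non-negative. Consequently $(k_j\eta+\varepsilon_j)^n=k_j^n\eta^n$ for each $j$. The left-hand side is positive because $F_j$ is an immersion on $U$. Hence $k_j\geq1$, and then $\eta^{n-1}\varepsilon_j=0$.

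Let $\varphi_j$ be the morphism defined by the sections of $E_j$. We have shown that
\[
\int_Y\pi^*\omega^{n-1}\wedge\varphi_j^*\omega=0 .
\]
The form $\pi^*\omega$ is positive definite on a dense open set, so $\varphi_j$ is constant. Therefore $E_j$ is trivial, $A_j$ is constant and $\omega_{F_j}=k_j\omega_G$.
\end{proof}

\end{document}
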